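\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathsf{W}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\op}[1]{\textup{\textbf{\textsf{#1}}}}
\newcommand{\ins}[1]{\textup{\texttt{#1}}}
\newcommand{\xexp}{x_{\mathrm{exp}}}
\newcommand{\xnew}{x_{\mathrm{new}}}

\title{A Short Proof That Registers Can Be Fast Despite Contention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $P$ processes sharing a memory in which updates to a cell are served one at a time. Bender, Blelloch, Farach-Colton, Hu, Johnson, Oshman, and Zhou showed that, under a stochastic scheduler, read/write registers and compare-and-swap (CAS) registers can be built from $O(1)$ words with latency $O(\log P)$ with high probability. Their bounds hold against an adaptive user and at every point of an arbitrarily long execution.

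We give a short, self-contained proof of both theorems. For the read/write register, we exchange two steps of their loop, after which the analysis needs only one estimate about a constant-length interval and a counting argument. We then derive the CAS register from the read/write register by a deterministic argument. Our algorithms need no knowledge of the scheduler's delay parameter.
\end{abstract}

\section{Introduction}

\defn{Write contention} is the delay that arises when several processes update one memory cell and the hardware serves them in turn. With $P$ processes, a single store may wait $\Theta(P)$ time. This cost has been studied under adversarial schedulers~\cite{DHW97,EHN12}, where strong lower bounds hold, and under synchronous ones~\cite{GMR98}.

Bender et al.~\cite{BBF26} introduced an intermediate model, the \emph{stochastic Concurrent-Read Queue-Write (CRQW)} model. Their main results are that read/write and CAS registers can be implemented in it with logarithmic latency. The proofs pass through more than thirty intermediate statements. For the read/write register, they follow a potential over time, bound it by counting sequences of rising and falling intervals, and then bound the queue with a martingale inequality. For CAS, they analyze a short-lived register with a second potential, add a mechanism for recovering from bad states, and treat three phases of an operation separately.

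In this work, we show that slightly different algorithms admit a much shorter proof.

\subsection{Our Results}

We prove Theorems 1.1 and 1.2 of~\cite{BBF26} in the following form. Throughout, $\ell>0$ is arbitrary and $\eps>0$ is any constant.

\begin{theorem}\label{thm:rw}
One hardware read/write register of $w\ge \ell+\eps\log P$ bits suffices for a linearizable, wait-free $\ell$-bit read/write register whose high-probability latency is $O(\log P)$ in the stochastic CRQW model with adaptive inputs.
\end{theorem}

\begin{theorem}\label{thm:cas}
One hardware CAS register and one hardware read/write register, of $w\ge\max\{\ell+2\log\log P,\ \eps\log P\}$ bits each, suffice for a linearizable, lock-free $\ell$-bit CAS register whose high-probability latency is $O(\log P)$ in the stochastic CRQW model with adaptive inputs.
\end{theorem}

Setting $\eps=2$ in Theorem~\ref{thm:cas} gives the word size stated in~\cite{BBF26}. As in that paper, the bounds hold however long the execution has run, each operation uses $O(1)$ words of local memory, and process identifiers are not needed. The only outside results we use are the inequalities of Markov and Hoeffding. Section~\ref{sec:related} records which ideas come from earlier work.

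\section{The Stochastic CRQW Model}

We recall the model of~\cite{BBF26}.

\paragraph{Executions.}
Time is divided into timesteps, and \emph{time $t$} is the moment just before timestep $t$. In each timestep the scheduler picks some \defn{ready} processes, and each invokes one instruction. Local instructions and loads take effect at once; a \ins{load} in timestep $t$ returns the contents of its cell at time $t$.

A \ins{store} or \ins{CAS} joins the first-in-first-out queue of its cell, with ties ordered by the scheduler. Its process is then \defn{waiting}, rather than ready, until the instruction is applied. At the end of every timestep, the head of each nonempty queue is applied. Hence a queue never holds more than $P$ instructions, and if timestep $t$ applies nothing to a cell, then its queue is empty at times $t$ and $t+1$.

The model also provides \ins{storeRand}, a store whose random part is drawn at the moment it is applied. A biased coin can be tossed with $O(1)$ local instructions.

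\paragraph{Scheduler and user.}
Operations are invoked by an adaptive \defn{user}. We let both the user and the scheduler see the whole history, including the random bits generated so far, but not those still to be generated. The scheduler obeys the following rule for some constant integer $\tau$.

\begin{definition}[Random delays]\label{def:delay}
There are independent fair bits $\xi_{p,j}$, one for each process $p$ and each \defn{window} $[j\tau,(j+1)\tau)$, such that:
\begin{itemize}
\item for every $j$, the family of bits for windows $j,j+1,\dots$ is independent of the pair consisting of the history before time $j\tau$ and all of the algorithm's randomness;
\item if $p$ is ready at time $j\tau$ and $\xi_{p,j}=1$, then $p$ is scheduled in window $j$.
\end{itemize}
\end{definition}

\paragraph{Operation latency.}
The \defn{high-probability latency} is $O(\log P)$ if for every constant $\kappa$ there is a constant $c$ with the following property. For every user, scheduler, and fixed time $t$, with probability at least $1-P^{-\kappa}$, all operations invoked at time $t$ return by time $t+c\log P$. Linearizability, wait-freedom, and lock-freedom are required in all interleaved executions.

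\section{Technical Overview}

\paragraph{The read/write register.}
As in~\cite{BBF26}, every store writes a random fingerprint. A writer polls the cell, stores with a probability that grows from one poll to the next, and gives up when it sees the fingerprint change. Our writer tosses its coin \emph{before} comparing fingerprints. Its chance of storing at the next poll therefore does not depend on the contents of the cell.

Consequently, a constant-length block of time with no stores is evidence about all writers at once, including those with outdated fingerprints: only $O(\log P)$ of them can be within $O(1)$ polls of storing. Now look back to the last such block. Every later block contains a store, so no writer has survived more than $O(1)$ polls since then. Hence only $O(\log P)$ stores have occurred since then, and the block must be recent.

\paragraph{The CAS register.}
A failed hardware \ins{CAS} occupies the queue without changing the cell, so polling cannot detect a backlog. We do not try to detect it. Instead, an operation may invoke a hardware \ins{CAS} only after it has performed a store on an auxiliary read/write register. That register serves at most one store per timestep and is regularly idle. Thus \ins{CAS} instructions arrive more slowly than they can be served, and any backlog drains.

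\section{Basic Properties of the Model}

Logarithms are binary, and $P$ is sufficiently large. A statement holds \defn{w.h.p.}\ if, for every constant $\kappa$, its hidden constants can be chosen in terms of $\kappa,\tau,\eps$ so that it fails with probability at most $P^{-\kappa}$. Since $\kappa$ is arbitrary, we may take union bounds over polynomially many fixed times. We extend each execution to negative times, at which nothing happens.

\begin{lemma}\label{lem:pace}
For every $L=O(\log P)$ there is $D=O(\log P)$ such that, for every fixed $t$, w.h.p.\ every operation that is ongoing and ready at all times in $[t,t+D)$ executes more than $L$ instructions in that interval.
\end{lemma}

\begin{proof}
Take an integer $M\ge\max\{4L,\,8(\kappa+1)\ln P\}$ and put $D=(M+1)\tau$. The interval contains $M$ windows. By Hoeffding's inequality, a given process has at most $M/4$ ones among its bits for these windows with probability at most $e^{-M/8}\le P^{-\kappa-1}$. Take a union bound over the processes.
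\end{proof}

\section{Read/Write Register}\label{sec:rw}

\subsection{Algorithm Overview}

The cell $\W$ holds a value and a \defn{fingerprint} of $\lfloor\eps\log P\rfloor$ bits. A \op{read} loads $\W$ and returns the value. A $\op{write}(x)$ calls $\op{tryWrite}(x)$ and ignores the result. Put $n=\lceil 3\log P\rceil$.

\begin{algorithm}[H]
\caption{$\op{tryWrite}(x)$}\label{alg:rw}
\begin{algorithmic}[1]
\State $(\cdot,f)\gets\ins{load}(\W)$ \label{l:first}
\For{$i=0,1,\dots,n$}
  \State $(\cdot,g)\gets\ins{load}(\W)$ \label{l:probe}
  \If{a coin with heads probability $2^{i-n}$ shows heads} \label{l:coin}
    \State $\ins{storeRand}(\W,(x,\text{uniform fingerprint}))$; \Return true
  \EndIf
  \If{$g\ne f$} \Return false
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

A \defn{call} is an execution of Algorithm~\ref{alg:rw}. The last coin always shows heads, so a call executes $O(\log P)$ instructions. Moreover,
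\begin{equation}\label{eq:progress}
\text{during every completed call, some store is applied to $\W$.}
\end{equation}
Indeed, a call either stores or sees the fingerprint change.

\subsection{Linearizability and Wait-Freedom}

\begin{lemma}\label{lem:rw-lin}
The read/write register is linearizable and wait-free.
\end{lemma}

\begin{proof}
Every operation executes $O(\log P)$ instructions. Linearize a \op{read} at its load, and a \op{write} whose store is applied at that store. Linearize any other completed \op{write} immediately before a store applied during it, which exists by~\eqref{eq:progress}. Discard the remaining pending operations. The last \op{write} linearized before a \op{read}, if there is one, is then the one whose store was applied last, so every \op{read} returns the correct value.
\end{proof}

\subsection{Latency Analysis}\label{sec:latency}

This subsection applies to any program that writes to $\W$ only through calls, so we can reuse it for CAS.

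A \defn{probe} is an execution of line~\ref{l:probe} together with the coin of line~\ref{l:coin}. For the analysis, the coins of a call are drawn in advance, and each stays hidden until the load of its probe. At that load, the call \defn{wins} if the coin shows heads, and \defn{loses} if it shows tails and $g\ne f$. A call is \defn{live} if it has executed line~\ref{l:first}, has not lost, and has not had a store applied.

Fix a constant $B$ such that any live call that has won, or whose next coin shows heads, has invoked its store after at most $B$ further instructions. Let $T=B\tau$, and divide time into \defn{blocks} $[jT,(j+1)T)$. A block is \defn{busy} if some store is applied to $\W$ during it, and \defn{quiet} otherwise.

\subsubsection{Quiet Blocks Leave Few Winners}

Given a constant $m$, say that a live call is \defn{close} if it has won or one of its next $m$ coins shows heads. Let $N_u\le P$ be the number of close calls at time $u$.

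\begin{lemma}\label{lem:quiet}
For every constant $m$ there is $k=O(\log P)$ such that, for every fixed block $[u,u+T)$, w.h.p.\ the block is busy or $N_u\le k$.
\end{lemma}

\begin{proof}
Condition on the history before time $u$ and on the coins of the probes made so far. For each live call $q$, let $p_q=1$ if $q$ has won, and otherwise let $p_q$ be the heads probability of its next coin. Put $\phi=\sum_q p_q$.

Let $A_q$ be the event that $q$ has won or its next coin shows heads, and also that its process has $\xi=1$ in all $B$ windows of the block. By Definition~\ref{def:delay}, these events are independent and $\Pr[A_q]=2^{-B}p_q$. No live call is waiting during a quiet block. So if the block were quiet and $A_q$ occurred, then $q$ would invoke its store within the block, which would make the block busy. Hence
\[
\Pr[\text{the block is quiet}]\le\prod_q(1-2^{-B}p_q)\le \exp(-2^{-B}\phi).
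\]
On the other hand, each $q$ is close with probability at most $(1+2+\dots+2^{m-1})p_q\le 2^mp_q$, independently of the others. Markov's inequality gives
\[
\Pr[N_u>k]\le 2^{-k}\,\mathbb{E}\bigl[2^{N_u}\bigr]\le 2^{-k}\prod_q(1+2^mp_q)\le 2^{-k}\exp(2^m\phi).
\]
If $\phi\ge 2^B\kappa\ln P$, the first bound is at most $P^{-\kappa}$. Otherwise the second is at most $P^{-\kappa}$, for $k=\lceil(2^{m+B}+1)\kappa\log P\rceil$.
\end{proof}

\subsubsection{Quiet Blocks Recur}

\begin{lemma}\label{lem:idle}
There is $D'=O(\log P)$ such that, for every fixed $t$, w.h.p.\ some timestep in $[t,t+D')$ applies no store to $\W$.
\end{lemma}

\begin{proof}
Take $D$ from Lemma~\ref{lem:pace}, where $L$ bounds the number of instructions in a call. Let $r$ be an integer constant that is large in terms of $\kappa$ and $\eps$. Put $m=(2r+1)T+1$, and take $k$ from Lemma~\ref{lem:quiet}. Let $v$ be the first multiple of $T$ with $v\ge t+(k+r)T$, and let $J=[v-2PT,\,v)$. The following four events hold w.h.p.
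\begin{enumerate}
\item[(E1)] \emph{Any two probes made in $J$ by the same call are less than $D$ timesteps apart.} A call is ready at all times between its probes, so this follows from Lemma~\ref{lem:pace} at each time in $J$.

\item[(E2)] \emph{No $r$ stores applied within $D$ consecutive timesteps of $J$ write the same fingerprint.} There are at most $|J|D^{r-1}$ choices of the $r$ timesteps. Each fingerprint is drawn afresh from at least $P^\eps/2$ values, so the failure probability is at most $|J|(2DP^{-\eps})^{r-1}$.

\item[(E3)] \emph{Fewer than $r$ calls win during $J$ on one of their first $m$ probes.} A given process does so in a given timestep with probability at most $2^mP^{-3}$, even conditioned on the past and on the other processes' probes in that timestep. There are $P|J|$ pairs of a process and a timestep, so the failure probability is at most $(P|J|\cdot 2^mP^{-3})^r=O(P^{-r})$.

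\item[(E4)] \emph{Every quiet block $[u,u+T)$ in $J$ has $N_u\le k$.} This is Lemma~\ref{lem:quiet} for each block of $J$.
\end{enumerate}
Assume these events. Let $u$ be the start of the last quiet block in $J$, or the start of $J$ if there is none. In either case, all blocks in $[u+T,v)$ are busy.

We claim that no call makes more than $m$ probes in $[u,v)$. Such a call would make at least $2rT+2$ probes in $[u+T,v)$, and all but the last of them would read its fingerprint $f$. Among these are probes in timesteps $s_0<\dots<s_r$ with $s_i-s_{i-1}\ge 2T$. Each interval $[s_{i-1},s_i)$ contains a whole block, and hence a store. The last store in this interval writes $f$, since the probe in timestep $s_i$ reads $f$. By (E1), these $r$ stores lie within $D$ consecutive timesteps, contradicting (E2).

Now consider a store applied in $[u,v)$. If its call was live at time $u$, then by the claim it was close at time $u$. Otherwise the call executed line~\ref{l:first} in timestep $u$ or later, so by the claim it is one of the calls counted in (E3). Thus at most $N_u+r-1$ stores are applied in $[u,v)$. Each of the $(v-u)/T-1$ blocks in $[u+T,v)$ contains one, so
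\[
(v-u)/T\le N_u+r.
\]
The right side is at most $P+r<2P$, so $u$ is not the start of $J$. The block at $u$ is therefore quiet, and (E4) gives $u\ge v-(k+r)T\ge t$. Timestep $u$ applies no store, and $u<v<t+(k+r+1)T$.
\end{proof}

\subsubsection{Bounding the Latency}

A \defn{leg} is a contiguous piece of an operation consisting of at most one call and $O(1)$ other loads and local instructions.

\begin{corollary}\label{cor:leg}
There is an integer $\Delta=O(\log P)$ such that, for every fixed $t$, w.h.p.\ some timestep in $[t,t+\Delta)$ applies no store to $\W$, and no operation stays inside a single leg throughout $[t,t+\Delta)$.
\end{corollary}

\begin{proof}
Take $D$ from Lemma~\ref{lem:pace}, where $L$ bounds the number of instructions in a leg, and put $\Delta=2D+D'$. Apply Lemma~\ref{lem:pace} at times $t$ and $t+D+D'$, and Lemma~\ref{lem:idle} at time $t+D$. The latter gives a timestep in $[t+D,t+D+D')$ that applies no store.

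An operation that stays inside one leg must be waiting at some time in $[t,t+D)$, so it has invoked the only store of that leg by time $t+D$. The queue of $\W$ is empty at some time in $[t+D,t+D+D')$, so this store is applied by then. The operation is therefore ready throughout $[t+D+D',t+\Delta)$ and executes more than $L$ instructions, a contradiction.
\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:rw}]
Lemma~\ref{lem:rw-lin} gives correctness, and $\W$ has at most $\ell+\eps\log P$ bits. Each \op{read} or \op{write} is a single leg, so Corollary~\ref{cor:leg} gives the latency bound.
\end{proof}

\section{CAS Register}

The operation $\op{CAS}(\xexp,\xnew)$ replaces the value by $\xnew$ and returns true if the value is $\xexp$. Otherwise it returns false.

\subsection{Algorithm Overview}

We use two cells. The cell $\C$ holds the value and a counter modulo $K=2^{\lfloor 2\log\log P\rfloor}>\frac12\log^2P$. The cell $\W$ is that of Section~\ref{sec:rw}, holding a fingerprint and no value. A \op{read} loads $\C$ and returns the value.

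\begin{algorithm}[H]
\caption{$\op{CAS}(\xexp,\xnew)$}\label{alg:cas}
\begin{algorithmic}[1]
\State $(x,c)\gets\ins{load}(\C)$ \label{l:snap}
\If{$x\ne\xexp$} \Return false
\EndIf
\If{$x=\xnew$} \Return true
\EndIf
\Repeat
  \If{$\op{tryWrite}()$} \Return $\ins{CAS}\bigl(\C,\,(x,c),\,(\xnew,(c+1)\bmod K)\bigr)$
  \EndIf
\Until{$\ins{load}(\C)\ne(x,c)$}
\State \Return false
\end{algorithmic}
\end{algorithm}

The pair read in line~\ref{l:snap} is the operation's \defn{snapshot}. An operation starts a call only when its latest load of $\C$ returned its snapshot. It stores to $\W$ at most once, and it invokes a hardware \ins{CAS} exactly when it has done so.

\subsection{Linearizability and Lock-Freedom}

\begin{lemma}\label{lem:cas-lin}
The CAS register is linearizable and lock-free.
\end{lemma}

\begin{proof}
Linearize a \op{read}, or a \op{CAS} that returns before the loop, at its load. Linearize a \op{CAS} whose hardware \ins{CAS} succeeds at that instruction; it changes the value from $\xexp$ to $\xnew\ne\xexp$. Any other completed \op{CAS} returns false after finding that $\C$ differs from its snapshot. Linearize it immediately after the first successful hardware \ins{CAS} that follows its line~\ref{l:snap}. This point lies within the operation, and the value there has just changed away from its $\xexp$, so false is the correct response. Discard the remaining pending operations.

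Suppose that in some infinite execution no operation returns after some point. There are then finitely many operations, and hence finitely many stores to $\W$. But some operation takes infinitely many steps and so completes infinitely many calls, contradicting~\eqref{eq:progress}.
\end{proof}

\subsection{Latency Analysis}

Fix a time $t$. The instructions on $\C$ cut each operation into legs. By Corollary~\ref{cor:leg} and a union bound, w.h.p.\ the following hold for all $s\in[t-2P^2,\,t+P]$.
\begin{enumerate}
\item[(G1)] Some timestep in $[s,s+\Delta)$ applies no store to $\W$.
\item[(G2)] Every operation that is ongoing at time $s$, and is not waiting on $\C$, either returns or invokes an instruction on $\C$ during $[s,s+\Delta)$.
\end{enumerate}
We assume these events, and the rest of the analysis is deterministic. Applying (G2) at time $s-\Delta$ gives one more property, for $s\in[t-P^2,\,t+P]$.
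\begin{enumerate}
\item[(G3)] If in timestep $s$ an operation has its store to $\W$ applied, or invokes a hardware \ins{CAS}, then its latest load of $\C$ was in timestep $s-\Delta$ or later.
\end{enumerate}

\subsubsection{Bounding the Queue}

\begin{lemma}\label{lem:queue}
A hardware \ins{CAS} invoked in a timestep $s\in[t,t+P)$ is applied by timestep $s+\Delta$.
\end{lemma}

\begin{proof}
Let $Q_y$ be the length of the queue of $\C$ at time $y$, and put $b=s+1$. Since the queue is first-in-first-out, it suffices to show that $Q_b\le\Delta$. Let $a$ be the least time in $[b-P^2,b]$ such that every timestep in $[a,b)$ applies an instruction to $\C$.

Each hardware \ins{CAS} invoked in $[a,b)$ follows its own store to $\W$, which by (G3) is applied in $[a-\Delta,b)$. By (G1), at least $\lfloor(b-a)/\Delta\rfloor$ timesteps of that interval apply no store. So during $[a,b)$, at most $b-a+\Delta-\lfloor(b-a)/\Delta\rfloor$ instructions join the queue of $\C$, and exactly $b-a$ leave it. Thus
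\[
0\le Q_b\le Q_a+\Delta-\lfloor(b-a)/\Delta\rfloor.
\]
If $a=b-P^2$, the right side is negative, because $Q_a\le P$. Hence $a>b-P^2$, and timestep $a-1$ applies nothing to $\C$. This gives $Q_a=0$ and $Q_b\le\Delta$.
\end{proof}

\subsubsection{Bounding the Latency}

\begin{lemma}\label{lem:cas-latency}
Every operation $q$ invoked at time $t$ returns by time $t+9\Delta$.
\end{lemma}

\begin{proof}
By (G2), $q$ first loads $\C$ in a timestep $t_0<t+\Delta$; let $\sigma$ be the pair it reads. If $q$ does not enter the loop, it returns within $\Delta$ further timesteps. Otherwise, it suffices to show that before time $t_0+6\Delta$ it invokes a hardware \ins{CAS} or loads a pair other than $\sigma$. Lemma~\ref{lem:queue} and (G2) then show that it returns by time $t_0+8\Delta$.

Suppose it does neither. By (G2), $q$ then loads $\C$ at least once in every $\Delta$ consecutive timesteps of $[t_0,t_0+6\Delta)$, and always reads $\sigma$.

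We first show that some hardware \ins{CAS} succeeds during $[t_0,t_0+5\Delta)$. If none does, then $\C$ holds $\sigma$ throughout this interval. Operation $q$ loads $\C$ twice in $[t_0+\Delta,t_0+3\Delta)$ and completes a call in between. By~\eqref{eq:progress}, some operation $q'$ has a store applied to $\W$ in a timestep $s\in[t_0+\Delta,t_0+3\Delta)$. By (G3), the latest load of $\C$ by $q'$ was in timestep $t_0$ or later, so the snapshot of $q'$ is $\sigma$. By (G2) and Lemma~\ref{lem:queue}, the hardware \ins{CAS} of $q'$ is applied by timestep $s+2\Delta<t_0+5\Delta$. It finds $\sigma$ and succeeds, a contradiction.

Let $s^*<t_0+5\Delta$ be the first timestep from $t_0$ onward in which a hardware \ins{CAS} succeeds. Operation $q$ loads $\C$ in some timestep of $[s^*+1,s^*+\Delta]$. Between timestep $t_0$ and this load, the counter is incremented at least once and at most $\Delta<K$ times. So the load does not return $\sigma$, which is again a contradiction.
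\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:cas}]
Lemma~\ref{lem:cas-lin} gives correctness. The cell $\C$ has at most $\ell+2\log\log P$ bits, and $\W$ has at most $\eps\log P$ bits. For every fixed $t$, the events (G1) and (G2) hold w.h.p., and Lemma~\ref{lem:cas-latency} then bounds the latency by $9\Delta=O(\log P)$.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{The original constructions.}
The model and both theorems are due to Bender et al.~\cite{BBF26}. Algorithm~\ref{alg:rw} is their write algorithm with the toss and the comparison exchanged, and with different constants. The proof of Lemma~\ref{lem:rw-lin} is theirs. So are the sum $\phi$, the observation that a large $\phi$ soon produces a store, and the use of a bound on repeated fingerprints to limit how long a writer survives.

Algorithm~\ref{alg:cas} keeps their early exits, their short counter, and their idea of an auxiliary cell whose updates are visible. They store to that cell \emph{after} a hardware \ins{CAS}, to warn other operations of a backlog. We store to it \emph{before}, to limit the arrival rate. This change, the exchange in Algorithm~\ref{alg:rw}, and the argument from the last quiet block are what we add.

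\paragraph{Back-on protocols and queues.}
Polling a register while doubling the probability of writing to it appears in Aspnes's conciliator for the probabilistic-write model~\cite{Asp12}. Ben-David and Blelloch~\cite{BDB17} analyze back-off and back-on for a batch of read-modify-write operations with queued updates. Bounding a queue by looking back to when it was last empty, as in Lemma~\ref{lem:queue}, is a standard use of Lindley's recursion~\cite{Lin52}.

\paragraph{Other schedulers.}
A recent preprint~\cite{BFK26} concerns contention resolution against an adversarial scheduler. We have not been able to consult its text and make no comparison with it. Nothing here depends on it.

\section{Conclusion and Future Directions}

Both theorems follow from one fact: a cell written through Algorithm~\ref{alg:rw} is idle at least once in any given $O(\log P)$ timesteps, w.h.p. The composition theorem of~\cite{BBF26} uses only the guarantees of the two registers, so it applies to ours as well. We have not revisited that paper's lower bound.

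The constants in our analysis are exponential in $m$, and we have not tried to optimize them. It would be interesting to find their true dependence on $\tau$ and $\eps$.

\begin{thebibliography}{9}

\bibitem{Asp12}
J.~Aspnes.
A modular approach to shared-memory consensus, with applications to the probabilistic-write model.
\emph{Distributed Computing}, 2012. Preliminary version in PODC 2010.

\bibitem{BDB17}
N.~Ben-David and G.~E. Blelloch.
Analyzing contention and backoff in asynchronous shared memory.
In \emph{PODC}, pages 53--62, 2017.

\bibitem{BBF26}
M.~A. Bender, G.~E. Blelloch, M.~Farach-Colton, Y.~Hu, R.~Johnson, R.~Oshman, and R.~Zhou.
Fast concurrent primitives despite contention.
arXiv:2604.14530, 2026.

\bibitem{BFK26}
M.~A. Bender, M.~Farach-Colton, A.~Krapivin, P.~Kundu, J.~Kuszmaul, M.~Kuszmaul, W.~Kuszmaul, and J.~Liang.
Contention resolution against an adversarial scheduler.
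arXiv:2611.09747, 2026.

\bibitem{DHW97}
C.~Dwork, M.~Herlihy, and O.~Waarts.
Contention in shared memory algorithms.
\emph{Journal of the ACM}, 44(6), 1997.

\bibitem{EHN12}
F.~Ellen, D.~Hendler, and N.~Shavit.
On the inherent sequentiality of concurrent objects.
\emph{SIAM Journal on Computing}, 41(3), 2012.

\bibitem{GMR98}
P.~B. Gibbons, Y.~Matias, and V.~Ramachandran.
The queue-read queue-write PRAM model: Accounting for contention in parallel algorithms.
\emph{SIAM Journal on Computing}, 28(2), 1998.

\bibitem{Lin52}
D.~V. Lindley.
The theory of queues with a single server.
\emph{Proceedings of the Cambridge Philosophical Society}, 48(2), 1952.

\end{thebibliography}

\end{document}
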